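\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Exact Relation between the Excess Current Noise and the Complex
Conductivity of Hopping Conductors with Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact relation between the excess current noise and the complex
conductivity of independent carriers hopping in an arbitrary quenched
landscape, in any dimension and at any frequency. The noise, counted from the
Nyquist level at the working point, contains the term
$4\im\sigma/(\omega\sigma_0)$, which Pikhitsa obtained for the continuous time
random walk and conjectured to be universal, and two further terms caused by
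non-uniform flow. The conjecture fails in general: the noise and the
conductivity can be prescribed independently. For nearest-neighbor chains it
holds if and only if all sites have the same energy, whatever the barriers.
Otherwise the missing zero-frequency noise is given by the conductivity of the
inverted landscape. For exponentially distributed barriers we obtain a spectrum
$1/f^{1-\theta}$, $0<\theta<1/2$, with its exact amplitude. We also find the
total noise power of an arbitrary two-phase conductor.
\end{abstract}

\maketitle

Almost every disordered conductor carrying a direct current shows low-frequency
noise above the thermal level, often with a spectrum close to $1/f$
\cite{DH,Weissman,Kogan}. This noise is usually traced to slow activated
processes, such as rearrangements of scattering defects in metals and the
trapping or hopping of carriers in amorphous semiconductors and ionic
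conductors.

Slow hopping also makes the conductivity depend on frequency \cite{SL,ABSO}, so
it is natural to ask whether one effect determines the other \cite{Hunt}.
Pikhitsa \cite{P} compared the noise \cite{T76} and the conductivity \cite{SL}
of the continuous time random walk (CTRW) and obtained
\be
S(\omega)=\frac4\omega\,\frac{\im\sigma(i\omega)}{\sigma_0}.
\label{P}
\ee
Here $S$ is the excess spectral density divided by $I^2/N$, $I$ is the mean
current, $N$ is the number of carriers, $\omega=2\pi f$, $\sigma(s)$ is the
conductivity in a field varying as $e^{st}$, and $\sigma_0=\sigma(0)$. He
conjectured that Eq.(\ref{P}) is model independent and left its proof open.

The CTRW forgets its environment after every hop. For frozen disorder, the
noise and the related long-time tails have been calculated in particular models
\cite{LMN,NE85a} and by mode coupling \cite{EMDB}. General
fluctuation-dissipation theorems for steady states express the excess noise
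through another correlation function \cite{SS,BMW}, or its frequency integral
through the dissipation \cite{HS}. Recent identities reconstruct the noise from
the responses to separate perturbations of every transition \cite{Kwon,AE}, and
recent inequalities bound the departure from the equilibrium theorem
\cite{Gu}. These results do not say when the ordinary zero-bias conductivity
determines the noise.

In the present paper we find the exact relation of which Eq.(\ref{P}) is the
first term. With it we prove Eq.(\ref{P}) for arbitrary quenched barriers in
one dimension and solve all remaining nearest-neighbor chains. We also show
that no universal relation between $S$ and $\sigma$ alone exists.

We set the temperature, the charge and the lattice constant to unity and
consider $N$ independent carriers in a periodic medium with an arbitrarily
large unit cell. The state $x$ of a carrier takes finitely many values. It
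includes the position in the cell and any internal variables. A transition
$e:x\to y$ (where $y=x$ is allowed) displaces charge by $d_e$ along the field
$F$, and its reverse $\bar e$ displaces it by $-d_e$. The rates are those of
hopping over symmetric barriers,
\be
w_e(F)=w_e\exp(Fd_e/2),\qquad \pi_xw_e=\pi_yw_{\bar e},
\label{rates}
\ee
where $\pi$ is the equilibrium distribution. Averages over $\pi$ are denoted by
$\langle\cdots\rangle$. We assume that the network is connected and that
$\sigma_0>0$. Conductivities are taken per carrier.

Let $v$ be the mean velocity, $S_v$ the one-sided spectral density of its
fluctuations, and $\sigma_F(s)$ the differential conductivity at bias $F$. The
normalized excess noise is
\be
S(\omega;F)=\frac{S_v(\omega)-4\re\sigma_F(i\omega)}{v^2}.
\label{def}
\ee
The Nyquist term is thus subtracted at the working point. Subtracting the
zero-bias noise instead would add the measurable term
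$4\re(\sigma_F-\sigma)/v^2$, which is not small in general. The weak-field
noise $S(\omega)$ is the coefficient of $v^2$ in the expansion of
$v^2S(\omega;F)$ in powers of $v$. Equivalently, it is the limit $v\to0$ of
Eq.(\ref{def}) averaged over the two currents $\pm v$.

Define the generator and the local drift by
\begin{align}
(\cL_Fh)_x&=\sum_{e:x\to y}w_e(F)(h_y-h_x),\nonumber\\
b_x(F)&=\sum_{e:x\to y}w_e(F)d_e ,\nonumber
\end{align}
where the sums run over the transitions leaving $x$. The operator $\cL=\cL_0$
is symmetric with respect to $\langle\cdots\rangle$. Put
$\chi(s)=(s-\cL)^{-1}b(0)$ and
\be
n_x(s)=\frac12\sum_{e:x\to y}w_ed_e\,[d_e+\chi_y(s)-\chi_x(s)].
\label{n}
\ee
As we shall see, $n_x(s)$ is the local ac mobility, with mean $\sigma(s)$. We
write $\delta n(s)=n(s)-\sigma(s)$. Finally, let $p$ be the stationary
distribution in the field and $J_e=p_xw_e(F)-p_yw_{\bar e}(F)$ the stationary
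flux. The share of the direct current carried by the state $x$ is
\be
q_x=\frac1{2v}\sum_{e:x\to y}J_ed_e,\qquad \sum_xq_x=1 .
\label{q}
\ee
It is analytic at $F=0$ because $\sigma_0>0$. A prime will denote
$\partial/\partial F$ at $F=0$. The exact relation is
\begin{multline}
S(\omega)=\frac4\omega\,\frac{\im\sigma(i\omega)}{\sigma_0}
+\frac4{\sigma_0^2}\re\left\langle\delta n(0)\,
\frac1{i\omega-\cL}\,\delta n(i\omega)\right\rangle\\
+\frac4{\sigma_0}\re\sum_xq_x'\,\chi_x(i\omega).
\label{main}
\end{multline}
The second term arises when carriers wander between states of different
mobility. The third arises when the field redistributes the current among
parallel paths.

To prove Eq.(\ref{main}) we first keep $F$ finite. Let
\[
m^{\rm out}_x=p_xb_x,\qquad
m^{\rm in}_x=\sum_{e:y\to x}p_yw_e(F)d_e ,
\]
and $a=\frac12\sum_x\sum_{e:x\to y}p_xw_e(F)d_e^2$. Both $m^{\rm out}$ and
$m^{\rm in}$ sum to $v$. A carrier started at $x$ has mean velocity
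$v+H_x(t)$, where $H(t)=e^{t\cL_F}(b-v)$. Conditioning on the state reached by
a hop at time zero gives the velocity covariance
\[
C(t)=2a\,\delta(t)+\sum_xm_x^{\rm in}H_x(|t|).
\]
A small additional field $\delta F(t)$ changes each rate by
$w_e(F)d_e\,\delta F/2$. It adds $a\,\delta F$ to the instantaneous velocity
and a source $(m^{\rm in}-m^{\rm out})\delta F/2$ to the master equation.
Hence, with $h(s)=(s-\cL_F)^{-1}(b-v)$,
\begin{align}
S_v(\omega)&=4a+4\re\sum_xm_x^{\rm in}h_x(i\omega),\nonumber\\
\sigma_F(s)&=a+\frac12\sum_x(m_x^{\rm in}-m_x^{\rm out})h_x(s).\nonumber
\end{align}
Since $m^{\rm in}+m^{\rm out}=2vq$, subtraction gives
\be
S(\omega;F)=\frac4v\re\sum_xq_xh_x(i\omega)
=\frac4\omega\,\frac{\im\hat u(i\omega)}{\hat u(0)}.
\label{inj}
\ee
Here $u(t)=v+\sum_xq_xH_x(t)$ is the transient current of carriers injected
with the (possibly signed) weights $q_x$, and
$\hat u(s)=s\int_0^\infty e^{-st}u(t)\,dt$. The first equality is a form of the
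steady-state theorem of Refs.~\cite{SS,BMW}. It also holds for interacting
carriers, if $x$ is the configuration of the whole sample and $N$ is set to
one. The problem is now to compare $\hat u$ with $\sigma$.

At $F=0$ detailed balance gives $m^{\rm in}=-m^{\rm out}$. A weak field
$Fe^{st}$ therefore changes $\pi_x$ to $\pi_x[1-Fe^{st}\chi_x(s)]$ and drives
the fluxes $Fe^{st}\pi_xw_e(d_e+\chi_y-\chi_x)$. It follows that
\be
\sigma(s)=\langle n(s)\rangle,\qquad
q_x|_{F=0}=\pi_xn_x(0)/\sigma_0 .
\label{lin}
\ee
Also $h=\chi$ at $F=0$, and differentiation of $(s-\cL_F)h=b-v$ gives
$(s-\cL)h'=n(s)-\sigma_0$. By Eq.(\ref{inj}) the required coefficient of $v^2$
is $(4/\sigma_0)\re(\sum_xq_xh_x)'$. Thus, with $s=i\omega$,
\begin{multline}
S(\omega)=\frac4{\sigma_0^2}\re\left\langle
n(0)\,\frac1{s-\cL}\,[n(s)-\sigma_0]\right\rangle\\
+\frac4{\sigma_0}\re\sum_xq'_x\chi_x(s).
\label{pre}
\end{multline}
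The resolvent acts as $1/s$ on constants and preserves functions of zero mean.
The mean values of the two factors in the bracket therefore contribute
$\sigma_0[\sigma(s)-\sigma_0]/s$, which gives the first term of
Eq.(\ref{main}). The fluctuating parts give the second term. This completes the
proof.

By detailed balance, Eqs.(\ref{n}) and (\ref{lin}) also give
$\sigma(s)=\sigma(\infty)-\langle b(0)\chi(s)\rangle$. Expanding in the
eigenfunctions of $-\cL$, with nonzero eigenvalues $\lambda_k$, we get
\be
\frac{\sigma(s)-\sigma_0}s=\langle\chi(0)\chi(s)\rangle
=\sum_k\frac{a_k}{s+\lambda_k},\quad a_k\ge0 .
\label{stj}
\ee

Equation (\ref{inj}) explains the CTRW result. Represent the CTRW as a uniform
lattice with one mobile state and several traps per site. Then $q$ is
concentrated on the mobile state, so the injected carrier begins a fresh
waiting time, and
$\hat u(s)/v=\tilde t s\tilde\psi(s)/[1-\tilde\psi(s)]$. Here $\tilde\psi$ is
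the Laplace transform of the waiting-time density and $\tilde t$ is its mean.
This is the Scher--Lax expression used in Ref.~\cite{P}, and Eq.(\ref{inj})
reproduces the noise formula used there. The stationary conductivity of the same
walk has no dispersion, as Tunaley pointed out \cite{T74}. The CTRW derivation
thus establishes a special case of Eq.(\ref{inj}), in which $\hat u$ is not
proportional to $\sigma$.

Let us first consider a model of a metal with relaxing defects. A carrier hops
by $\pm1$ at the rates $Ae^{\pm F/2}$, where
\[
A=\frac{\sigma_0}K\sum_{l=1}^K\frac{\eta_l}{\langle\eta_l\rangle}.
\]
The defects $\eta_l=0,1$ switch independently, with relaxation rates $\nu_l$,
and displace no charge. Given any numbers $B_l>0$, choose
$\langle\eta_l\rangle=1/(1+K^2B_l)$. The autocovariance of $A$ is then
$\sigma_0^2\sum_lB_le^{-\nu_lt}$. We also include in the state $x$ independent
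bound charges. The $k$th charge jumps between two positions a distance $\ell_k$
apart, at the rates $(\lambda_k/2)e^{\pm F\ell_k/2}$.

The stationary distribution is a product, and only the hops of the carrier have
nonzero flux. Hence $q=pA/\sigma_0$. This weighting leaves the bound charges
stationary, so $u(t)/v=\langle A(0)A(t)\rangle/\sigma_0^2$. On the other hand,
only the bound charges contribute to $b(0)$, each by $\pm\lambda_k\ell_k/2$.
Equations (\ref{inj}) and (\ref{stj}) give
\begin{align}
S(\omega;F)&=\sum_l\frac{4B_l\nu_l}{\nu_l^2+\omega^2},\nonumber\\
\sigma(s)&=\sigma_0+\sum_k\frac{\lambda_k\ell_k^2}4\,\frac s{s+\lambda_k}.
\label{nogo}
\end{align}
Thus every conductivity allowed by Eq.(\ref{stj}) can be combined with every
finite positive sum of Lorentzians. No universal formula, finite upper bound or
positive lower bound for $S$ in terms of $\sigma$ is possible. Without the bound
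charges, $\im\sigma=0$ while the noise can approximate $1/f$ over any finite
band. In that case the Nyquist term is white, so Eq.(\ref{P}) fails however the
background is subtracted. The noise formula for metals discussed in
Ref.~\cite{P} has an independent derivation \cite{BP}, which is not affected.

The situation is different when the carriers themselves cross the barriers, as
in ionic conductors with one-dimensional channels \cite{BBSA}. Consider a chain
of any period $M$, with arbitrary site weights $\rho_x=M\pi_x>0$ and bond
conductances $c_x>0$:
\[
w_{x\to x+1}=\frac{c_x}{\rho_x}e^{F/2},\qquad
w_{x+1\to x}=\frac{c_x}{\rho_{x+1}}e^{-F/2}.
\]
A bar will denote the spatial average, so that $\bar\rho=1$ and
$\langle h\rangle=\overline{\rho h}$. The local ac current is
$j_x=c_x(1+\chi_{x+1}-\chi_x)$. In terms of it, $\sigma=\bar j$,
$n_x=(j_x+j_{x-1})/2\rho_x$ and $s\rho_x\chi_x=j_x-j_{x-1}$. Eliminating $\chi$
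we find
\be
s\left(\frac{j_x}{c_x}-1\right)=\frac{j_{x+1}-j_x}{\rho_{x+1}}
-\frac{j_x-j_{x-1}}{\rho_x}.
\label{j}
\ee
We also need the dual chain of Refs.~\cite{JS,SJ}, obtained by turning the
energy landscape upside down. Sites and bonds change places, with site weights
$1/c_x$ and conductances $1/\rho_x$. Its local ac current obeys
\be
s(\rho_x\tilde j_x-1)=c_x(\tilde j_{x+1}-\tilde j_x)
-c_{x-1}(\tilde j_x-\tilde j_{x-1}),
\label{jd}
\ee
that is, $\tilde j=s(s-\cL)^{-1}\rho^{-1}$. Let $\tilde\sigma(s)$ be the
spatial average of $\tilde j$. In the limit $s\to0$ we have $j_x=\sigma_0$ and
$\tilde j_x=1$, so $\tilde\sigma$ is the dual conductivity divided by its dc
value.

In a chain the stationary flux is the same through every bond. Hence $q_x=1/M$
at all fields, $q'=0$, and $n(0)=\sigma_0/\rho$. Moving the symmetric resolvent
in Eq.(\ref{pre}) onto $n(0)$ turns the bracket into
$(\sigma_0/s)\langle\tilde j\,[n(s)-\sigma_0]\rangle$. Since
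$\langle\tilde j\rangle=1$, we obtain for every chain
\be
S(\omega)=\frac2{\omega\sigma_0}
\im\overline{\tilde j_x\,(j_x+j_{x-1})}\Big|_{s=i\omega}.
\label{prod}
\ee

If all site energies are equal, then $\rho_x=1$ and $\tilde j_x=1$, and
Eq.(\ref{prod}) reduces to Eq.(\ref{P}). This holds at all frequencies and for
each arrangement of barriers, however strong or correlated the disorder.

For a general chain, the deviations of $j$ and $\tilde j$ from their spatial
averages are both $O(s)$. The average in Eq.(\ref{prod}) therefore equals
$2\sigma\tilde\sigma+O(s^2)$, and
\be
S(0)=\lim_{\omega\to0}\frac4\omega
\left[\frac{\im\sigma(i\omega)}{\sigma_0}+\im\tilde\sigma(i\omega)\right].
\label{zero}
\ee
With $\varphi=\rho^{-1}-1$, which has zero mean, we have
$\tilde\sigma(s)=1+s\langle\varphi(s-\cL)^{-1}\varphi\rangle$. The dual term in
Eq.(\ref{zero}) is thus $4\langle\varphi(-\cL)^{-1}\varphi\rangle$, which is
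positive unless $\varphi=0$. We conclude that {\em a periodic chain obeys
Eq.(\ref{P}) at all frequencies if and only if all its sites have the same
energy}. For every other chain Eq.(\ref{P}) is a strict lower bound at zero
frequency. If the landscape is congruent to its inverse, it gives exactly half
of $S(0)$. For pure traps, where $c_x$ is constant, it gives zero and the whole
spectrum is $4\im\tilde\sigma/\omega$.

For pure barriers the result extends to strong fields. Here $q=\pi$, so $u(t)$
in Eq.(\ref{inj}) is the current measured after the field is switched on in an
equilibrium sample. Put $r_x=1/c_x$. By the master equation, the bond fluxes in
this experiment obey $r\dot J=\Delta_FJ$, where
\[
(\Delta_FJ)_x=e^{F/2}(J_{x-1}-J_x)+e^{-F/2}(J_{x+1}-J_x).
\]
Initially $r_xJ_x=2\sinh(F/2)/M$. Since $\sum_xr_xJ_x$ is conserved,
$v=2\sinh(F/2)/\bar r$. A Laplace transform now gives
\be
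S(\omega;F)=4\bar r\,\re\overline{(i\omega r-\Delta_F)^{-1}1},
\label{strong}
\ee
where $1$ is the constant vector. The transpose of $\Delta_F$ is $\Delta_{-F}$,
so this expression is even in $F$. If $r_x\ge\tau_0$, then
$\|(i\omega r-\Delta_0)^{-1}\|\le1/\omega\tau_0$. At fixed $\omega>0$ and
bounded $\bar r$ the correction to Eq.(\ref{P}) is therefore $O(F^2)$ uniformly
in $M$, and the weak-field limit commutes with $M\to\infty$.

We can now obtain a flicker spectrum from quenched disorder. Restoring the
temperature, take $r_x=\tau_0\exp(E_x/T)$, with independent barriers $E_x$
distributed exponentially with mean $T_*$. The probability that $r_x>r$ is
$(\tau_0/r)^\alpha$, where $\alpha=T/T_*$. Let $1<\alpha<2$ and put
\[
\theta=\frac{\alpha-1}2,\qquad R=\E r_x=\frac{\alpha\tau_0}{\alpha-1},
\qquad\tau_1=\frac{\tau_0^2}{4R},
\]
where $\E$ is the disorder average. For the infinite chain, as $\omega\to0$,
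\be
S(\omega)\simeq\frac{4\theta\sin(\pi\theta/2)}{\sin2\pi\theta}\,
\frac{(\omega\tau_1)^\theta}f .
\label{flicker}
\ee

To show this we need $\sigma(s)$ at small $s$. Such expansions go back to
Refs.~\cite{ABSO,NE85b}, and we derive the required one for completeness. For
real $s>0$, Eq.(\ref{j}) reads $j=sG1$ with $G=(sr-\Delta_0)^{-1}$. The maximum
principle gives
\be
0\le j_x\le\frac1{\tau_0},\qquad
0\le G_{xy}\le\frac{e^{-\beta|x-y|}}{2\sqrt{s\tau_0}},
\label{max}
\ee
where $2\cosh\beta=2+s\tau_0$. It also shows that the influence of distant
barriers on $j_x$ decays exponentially. By the ergodic theorem,
$\sigma(s)\to\E j_0$ and $\sigma_0\to1/R$ almost surely as $M\to\infty$.
Averaging Eq.(\ref{j}) gives $\E(r_0j_0)=1$.

Let a star mark the chain in which $r_0$ is replaced by $R$. Put $\xi=r_0-R$
and $g=sG^*_{00}$. Then $j_0=j_0^*/(1+g\xi)$, and $j_0^*$ and $g$ are
independent of $\xi$. Using $\E\xi=0$ we get
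\be
R\sigma(s)-1=-\E(\xi j_0)=\E[j_0^*\Phi(g)],
\label{cav}
\ee
where $\Phi(g)$ is the average of $g\xi^2/(1+g\xi)$ over $\xi$. As $g\to0$, the
substitution $y=gr_0$ gives
\[
\Phi(g)\simeq\alpha\tau_0^\alpha g^{2\theta}
\int_0^\infty\frac{y^{1-\alpha}dy}{1+y}
=\frac{\pi\alpha\tau_0^\alpha g^{2\theta}}{\sin2\pi\theta}.
\]
Define $U_s(x\sqrt s)=\sqrt s\,G^*_{0x}$, interpolated linearly. It satisfies
\[
\frac{d^2U_s}{dy^2}=U_s\sqrt s\sum_xr_x^*\,\delta(y-x\sqrt s)-\delta(y).
\]
Its slope is at most one in modulus, because $s\sum_xr^*_xG^*_{0x}=1$. By
Eq.(\ref{max}) it has an exponentially decaying bound, uniform for small $s$.
By the law of large numbers, the measure multiplying $U_s$ tends almost surely
to $R\,dy$ as $s\to0$. Every limit point of $U_s$ is therefore the decaying
solution $e^{-\sqrt R|y|}/2\sqrt R$ of the limiting equation. Hence
$g\simeq\sqrt{s/4R}$ and $j_0^*=\int U_s\,dy\to1/R$. The bounds (\ref{max})
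allow dominated convergence in Eq.(\ref{cav}), so
\be
\frac{\sigma(s)}{\sigma_0}-1\simeq
\frac{2\pi\theta}{\sin2\pi\theta}\,(s\tau_1)^\theta .
\label{sig}
\ee
Finally, by Eq.(\ref{stj}), the modulus of $[\sigma(s)-\sigma_0]/s$ in any
closed sector avoiding the negative axis is at most a constant times its value
at $|s|$. Vitali's theorem then extends both the limit $M\to\infty$ and
Eq.(\ref{sig}) to $s=i\omega$. Substitution in Eq.(\ref{P}) proves
Eq.(\ref{flicker}).

The noise exponent $1-\theta=(3-T/T_*)/2$ rises from $1/2$ to $1$ as the
temperature falls from $2T_*$ to $T_*$. Note that under Eq.(\ref{P}) a
dispersion $\omega^\theta$ gives the noise $1/\omega^{1-\theta}$, rather than
the $1/\omega^\theta$ stated in Ref.~\cite{P}. The two nearly coincide for the
exponent $0.47$ used there.

In dimension $d\ge2$ equal site energies are no longer sufficient. Take a cubic
lattice of period $M$, with conductances $1+\epsilon\zeta_x$ on the bonds along
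the field and $1+O(\epsilon)$ on the others. Let $\zeta_k$ be the Fourier
amplitudes of $\zeta$, with phases taken at the bond centers, and put
\begin{gather*}
\kappa=2\sin(k_1/2),\qquad\gamma=\cos(k_1/2),\\
\lambda=4\sum_{\mu=1}^d\sin^2(k_\mu/2),\qquad z=\kappa^2/\lambda .
\end{gather*}
To first order in $\epsilon$, the amplitudes of $\chi$ and $\delta n$ at
$k\ne0$ are
\[
\frac{i\kappa\epsilon\zeta_k}{s+\lambda}\quad\mbox{and}\quad
\gamma\epsilon\zeta_k\left(1-\frac{\kappa^2}{s+\lambda}\right).
\]
The amplitudes $\delta p$ and $\delta J$ of the stationary density and
longitudinal flux, both multiplied by $M^d$, obey
\begin{gather*}
\delta J=v\epsilon\zeta_k+2\sinh[(F-ik_1)/2]\,\delta p,\\
i\kappa\,\delta J+(\lambda-\kappa^2)\,\delta p=0 .
\end{gather*}
The amplitude of $M^dq$ is $\gamma\,\delta J/v$, so that of $M^dq'$ is
$-i\kappa\gamma^2(1-z)\epsilon\zeta_k/\lambda$. Equations (\ref{main}) and
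(\ref{stj}) give, to order $\epsilon^2$,
\begin{multline}
S(\omega)=4\epsilon^2\re\sum_{k\ne0}\frac{|\zeta_k|^2}{i\omega+\lambda}\\
\times\left[z+\gamma^2(1-z)
\left(1-z-\frac{z\lambda}{i\omega+\lambda}\right)\right].
\label{weak}
\end{multline}
Equation (\ref{P}) keeps only the first term $z$ in the square bracket. For
independent identically distributed bonds on the infinite square lattice, the
coefficient of $\epsilon^2$ diverges logarithmically as $\omega\to0$. The
divergence comes from $\omega\ll\lambda\ll1$, where the bracket is
$1-2z+2z^2$. Its angular average is $3/4$, whereas that of $z$ is $1/2$. To
leading order in the disorder, the low-frequency noise in two dimensions is
therefore $3/2$ times the value given by Eq.(\ref{P}).

For the integrated intensity one can go beyond weak disorder in any dimension.
By Eq.(\ref{stj}), the right side of Eq.(\ref{P}) integrates over $f>0$ to
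\[
\mathcal P_0=\sigma(\infty)/\sigma_0-1 .
\]
Consider diffusing carriers with a smooth periodic mobility $A({\bf x})>0$ and
potential $V({\bf x})$, in a field ${\bf F}$ along a principal axis. The drift
is ${\bf b}=A({\bf F}-\nabla V)+\nabla A$, and the stationary flux is
${\bf J}={\bf b}p-\nabla(Ap)$. The derivation of Eq.(\ref{inj}) applies to each
component $\mu$ of the current, with $m^{\rm out}=b_\mu p$ and
$m^{\rm in}=b_\mu p-2\partial_\mu(Ap)$, whose half-sum is $J_\mu$. Let
$\mathcal P$ be the integrated excess noise, summed over the longitudinal and
transverse components and normalized by $v^2=|{\bf v}|^2$. The frequency
integral selects $t=0$, so
\[
\mathcal P=\frac1{v^2}\int{\bf J}\cdot{\bf b}\,d{\bf x}-1 .
\]
If either $A$ or $V$ is constant, ${\bf b}-A{\bf F}$ is the gradient of a
periodic function. It drops out because $\nabla\cdot{\bf J}=0$, leaving
\be
\mathcal P=\frac1{v^2}\int A\,{\bf J}\cdot{\bf F}\,d{\bf x}-1 .
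\label{sum}
\ee
For constant $A$ this is the Harada--Sasa equality \cite{HS}. In a weak field
it gives $\mathcal P=\mathcal P_0$, so Eq.(\ref{P}) predicts the correct total
power in every potential landscape.

Now let $V=0$ and let $A$ take two values $A_1$ and $A_2$, in the limit of thin
smooth interfaces. In a weak field the flux along ${\bf F}$, multiplied by the
cell volume, is $FAE$. Here $E$ is the local electrochemical field per unit
applied field, with $\overline E=1$ and $\overline{AE}=\sigma_0$. Inserting the
identity $A^2=(A_1+A_2)A-A_1A_2$ in Eq.(\ref{sum}), we find for any geometry
and any contrast
\be
\mathcal P=\frac{(A_1-\sigma_0)(\sigma_0-A_2)}{\sigma_0^2}.
\label{two}
\ee
Since $\sigma(\infty)=\overline A$, the same identity gives
\[
\mathcal P-\mathcal P_0=\frac{A_1A_2}{\sigma_0^2}
\left(\sigma_0\overline{A^{-1}}-1\right).
\]
This is nonnegative by the Wiener bound $\sigma_0\ge1/\overline{A^{-1}}$, and
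it vanishes for layers in series. For the checkerboard,
$\sigma_0=\sqrt{A_1A_2}$ \cite{KD}, and $\mathcal P=2\mathcal P_0$ exactly.

In conclusion, for independent carriers with the rates (\ref{rates}), the
excess noise (\ref{def}) and the complex conductivity are related by
Eq.(\ref{main}). The relation proposed in Ref.~\cite{P} is its first term, and
Eq.(\ref{nogo}) shows that this term cannot be universal. It is exact when the
current is distributed over the states in the same way as the carriers are in
equilibrium, that is, when $q=\pi$ at all fields. Among nearest-neighbor
chains it holds precisely for pure barrier disorder. In such conductors a
measurement of the ac conductivity fixes the whole weak-field excess spectrum,
including its amplitude.

\end{document}
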